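\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\uH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\Dl}{\Delta}
\newcommand{\lm}{\lambda}

\begin{document}

\title[Spherical coefficients without trilinear functionals]
{Bounds for spherical Fourier coefficients of Maass forms without
trilinear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Reznikov's Weyl type bound for the spherical
Fourier coefficients of a Maass form and of his anisotropic
Rankin--Selberg formula. The bound is obtained without the loss of
$T^\varepsilon$. The tools are the product rule, Green's formula and the
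positivity of the heat kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the coefficients $b_n$ in the expansion of a Maass
form around a point of a hyperbolic surface. Reznikov \cite{R2} found a
Rankin--Selberg type formula for them and deduced that
\begin{equation}\label{old}
\sum_{|n-T|\le T^{2/3}}|b_n|^2\ll_\varepsilon T^{2/3+\varepsilon}.
\end{equation}
His proof uses the uniqueness of invariant trilinear functionals, the mean
value bound for triple products from \cite{BR1}, and two successive
applications of the stationary phase method. We give a proof which needs
none of these. We first describe the idea and then state the results.

\subsection{The method}
We let the center $z$ of the expansion move. Then $u_n(z)=|b_n(z)|^2$ is a
probability density on the surface, and the product rule expresses
$\Dl u_n$ through $u_{n-1},u_n,u_{n+1}$. The argument has three steps.

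First, by the maximum principle, the sum in \eqref{old} is bounded by a
similar sum in which each $u_n$ is smoothed at the scale $T^{-1/3}$. So only
frequencies up to $T^{1/3}$ matter.

Second, for a real Maass form the sums $S_n=\frac12u_0+u_1+\dots+u_n$
satisfy
\begin{equation}\label{key}
\sum_{m=0}^{n-1}\|u_{m+1}-u_m\|_{L^2}^2=\int(2S_n-u_n)\,u_n .
\end{equation}
This follows from one application of Green's formula. The right side is
$O(n)$, and this takes the place of the bound for triple products.

Third, the inner products of the $u_n$ with a fixed eigenfunction obey a
three-term recurrence with an almost conserved energy. Together with
\eqref{key}, this shows that the part of $u_n$ with frequencies between $1$
and $M\le\sqrt n$ has $L^2$-norm $O(\sqrt{M/n})$. Its supremum is then
$O(M\sqrt{M/n})$, which is bounded for $M=n^{1/3}$.

\subsection{Spherical Fourier coefficients}
Let $\G\subset PGL_2(\br)$ be a co-compact lattice. We give
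$Y=\G\backslash\uH$ the metric of curvature $-1$ and the area measure scaled
to mass one, and write $\Dl\ge0$ for the Laplacian. Let $\phi$ be a Maass
form with
\[
\Dl\phi=\mu\phi,\qquad \mu=\tfrac14(1-\tau^2)>0,\qquad \|\phi\|_{L^2(Y)}=1 .
\]
Its spherical Fourier coefficients $b_n=b_n(z_0)$ at $z_0\in\uH$ are defined
by the expansion
\begin{equation}\label{expansion}
\phi(r,\theta)=\sum_{n\in\bz}b_nP_{\tau,n}(r)e^{in\theta}
\end{equation}
in geodesic polar coordinates. As in \cite{R2}, $P_{\tau,n}$ is normalized
as a matrix coefficient between unit vectors (see Section \ref{types}).

Let $\psi_0=1,\psi_1,\dots$ be an orthonormal basis of $L^2(Y)$ with
$\Dl\psi_j=\lm_j\psi_j$. For $\lm=\sigma(1-\sigma)>0$ and $0<\theta<2\pi$ put
\[
k_\lm(\theta)=\bigl(\sin\tfrac\theta2\bigr)^{\sigma-1}\,
{}_2F_1\bigl(\tfrac{\sigma+\tau}2,\tfrac{\sigma-\tau}2;\tfrac12;
\cos^2\tfrac\theta2\bigr).
\]
The anisotropic Rankin--Selberg formula reads as follows.

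\begin{theorem}\label{formula}
Let $\phi$ be real valued, and let $f(\theta)=\sum\hat f(n)e^{in\theta}$ be a
smooth function on the circle. The transform
\[
f^\sharp(\lm)=\int_0^{2\pi}fk_\lm\,d\theta\Big/\int_0^{2\pi}k_\lm\,d\theta
\]
is defined for all $\lm>0$ and extends to an entire function, and
\[
\sum_n|b_n|^2\hat f(n)=f(0)+
\sum_{j\ge1}\langle\phi^2,\psi_j\rangle\,\psi_j(z_0)\,f^\sharp(\lm_j).
\]
\end{theorem}

For complex valued $\phi$, see Remark \ref{complex}. The main result is the
bound.

\begin{theorem}\label{bound}
There is an effective constant $C_\G$ such that for every $\phi$ as above,
real or complex, every $z_0\in\uH$ and every $T\ge1$,
\[
\sum_{|n-T|\le T^{2/3}}|b_n|^2\le C_\G\,(1+|\tau|)\,T^{2/3}.
\]
\end{theorem}

Applied to $\phi$ and $\bar\phi$, it gives $b_n\ll_\phi|n|^{1/3}$ for
$n\ne0$. The power of $T$ on the right is optimal, since each $|b_n(z_0)|^2$
has mean value one over $z_0$. The proof does not use Theorem \ref{formula}.

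\subsection{Remarks}

\subsubsection{Special values of $L$-functions}
The subconvexity bound in \cite{R2} follows from \eqref{old} and
Waldspurger's formula \cite{Wa}. Since the example given there is the modular
surface, we extend the bound to cusp forms on non-uniform lattices in
Appendix \ref{cusps}. We do not treat the previously known bound for
unipotent coefficients, which is also proved in \cite{R2}.

\subsubsection{Dependence on the eigenvalue}
A remark in \cite{R2} gives the constant in \eqref{old} as
$O_\G((1+|\tau|)|\ln\varepsilon|)$. Theorem \ref{bound} contains this. The
proof makes no distinction between the principal and the complementary
series, and $Y$ may have exceptional eigenvalues.

\subsubsection{Historical remarks}
The bound over long intervals, \eqref{long} below, is due to Reznikov
\cite{R1}. Power savings for individual coefficients were obtained by other
methods in \cite{V}, \cite{BBKT} and \cite{RS}, all with weaker exponents
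than \eqref{old}. For example, the soft argument of Reznikov and Su
\cite{RS} gives $|b_n|^2\ll|n|^{8/9}$, and $|n|^{6/7}$ with the help of the
$L^4$-bound of \cite{BR2}. Chabert and Lefeuvre \cite{CL} obtain a power
saving in the related sup-norm problem for magnetic Laplacians. They too
begin by passing from point values to local $L^2$-mass. We know of no
earlier proof of \eqref{old} for general $\G$ other than that of \cite{R2}.

Our algebra is closest to the work of Adve \cite{A} on the hyperbolic
bootstrap of \cite{Bo} and \cite{KMP}. The relation
$u_n=p_n(\Dl)\phi^2$ of Section \ref{pf-formula} is, up to normalization,
\cite[Proposition 14.5]{A}. The relation \eqref{green} is a crossing
equation in the sense of that paper, where such equations are used to
control spectral tails. We claim no novelty for these relations or for Lemma
\ref{identities}. Crossing equations and hypergeometric asymptotics are used
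to bound triple products in \cite{A+}.

Monotone energies for second order equations go back to Sonin (see
\cite[\S7.31]{Sz}), and \eqref{key} is analogous to the bilinear virial
identities of \cite{PV}. Our contribution is to observe that \eqref{green}
telescopes to \eqref{key}, and that this is enough to reach the Weyl
exponent by elementary inequalities.

\medskip
Section \ref{reps} contains the differential identities for the $u_n$. Both
theorems are proved in Section \ref{main}, except for a lemma on
recurrences, which is proved in Appendix \ref{energy}. Appendix \ref{cusps}
is not needed for either theorem.

\section{Representations of $PSL_2(\br)$}\label{reps}

\subsection{Conventions}
Passing to a subgroup of finite index changes neither $\|\phi\|$ nor the
$b_n$. By Selberg's lemma we may therefore assume that $\G$ is a
torsion-free subgroup of $G=PSL_2(\br)$, so that $Y$ is a smooth compact
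surface. We write $\|\cdot\|$ for the $L^2$-norm.

The only analytic estimate we quote is the standard one for the kernel of
$e^{-t\Dl}$ on a compact surface \cite[Chapter VI]{Ch}. There is a constant
$B$ such that
\begin{equation}\label{heat}
0\le\sum_je^{-t\lm_j}\psi_j(z)\overline{\psi_j(w)}\le B/t
\qquad(z,w\in Y,\ 0<t\le1).
\end{equation}
Unless stated otherwise, implied constants depend only on $B$, and do so
effectively. We put
\[
\rho=1+\sqrt\mu\ll1+|\tau|,\qquad c_n=\mu+n(n+1)>0\quad(n\in\bz).
\]

\subsection{$K$-types}\label{types}
Identify $G$ with the unit tangent bundle of $\uH$, with coordinates $x+iy$
and an angle $\theta\in\br/2\pi\bz$. A function has type $n$ if it depends on
$\theta$ through the factor $e^{in\theta}$. The raising operator is the
left-invariant vector field
\[
R=e^{i\theta}(iy\partial_x+y\partial_y-i\partial_\theta),
\]
and the lowering operator is its complex conjugate $\bar R=-R^*$. On
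functions of type $n$ one has $-\bar RR=\Omega+n(n+1)$ and
$-R\bar R=\Omega+n(n-1)$, where the Casimir operator $\Omega$ commutes with
$R,\bar R$ and equals $\Dl$ on type $0$ (see \cite[Chapter 2]{Bu}). For a real
function $F$ on $Y$ we thus have $\Dl F=-\bar RRF$ and $|\nabla F|=|RF|$.

Raising and lowering $\phi_0=\phi$ produces unit vectors
$\phi_n\in L^2(\G\backslash G)$ of type $n$ with
\begin{equation}\label{ladder}
R\phi_n=\sqrt{c_n}\,\phi_{n+1},\qquad
\bar R\phi_{n+1}=-\sqrt{c_n}\,\phi_n\qquad(n\in\bz).
\end{equation}
They form an orthonormal basis of the representation $\pi$ generated by
$\phi$. Choose $g_0\in G$ with $g_0i=z_0$. Expanding the smooth vector
$\pi(g)\phi$ in this basis and evaluating at $g_0$ gives
\[
\phi(g_0g)=\sum_n\phi_n(g_0)\,\langle\pi(g)\phi_0,\phi_n\rangle .
\]
This is \eqref{expansion}, since by definition
$P_{\tau,n}(r)e^{in\theta}=\langle\pi(g)\phi_0,\phi_n\rangle$, where
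$(r,\theta)$ are the polar coordinates of $g_0gi$. Hence
\[
|b_n(z_0)|^2=u_n(z_0),\qquad\text{where }\ u_n=|\phi_n|^2\in C^\infty(Y),
\qquad \int_Yu_n=1 .
\]

\subsection{The product rule}
Define a symmetric difference operator on sequences by
\[
(Dh)_n=c_n(h_{n+1}-h_n)-c_{n-1}(h_n-h_{n-1}).
\]
For $n\ge0$ let $S_n=\frac12u_0+u_1+\dots+u_n$.

\begin{lemma}\label{identities}
We have $\Dl u_n=-(Du)_n$ for all $n\in\bz$. If $\phi$ is real, then
$u_{-n}=u_n$, and for $n\ge0$
\begin{equation}\label{S}
\Dl S_n=c_n(u_n-u_{n+1}),\qquad |\nabla S_n|^2=c_nu_nu_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $J_n=\sqrt{c_n}\,\phi_{n+1}\bar\phi_n$. The product rule and
\eqref{ladder} give
\[
Ru_n=J_n-J_{n-1},\qquad \bar RJ_n=c_n(u_{n+1}-u_n),
\]
and the first claim follows. If $\phi$ is real, then
$\phi_{-n}=(-1)^n\bar\phi_n$ because $c_{-n-1}=c_n$. So $u_{-n}=u_n$ and
$J_{-1}=-J_0$. Hence $RS_n=J_n$, which gives both parts of \eqref{S}.
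\end{proof}

\section{Spherical Fourier coefficients}\label{main}

\subsection{The spectral formula. Proof of Theorem \ref{formula}}
\label{pf-formula}
An even solution of $Dp=-\lm p$ is determined by $p_0$. Let $p_n(\lm)$ be the
one with $p_0=1$. It is a polynomial in $\lm$, and $p_n(0)=1$. By Lemma
\ref{identities} and induction,
\[
u_n=p_n(\Dl)\phi^2 .
\]
In particular $u_n$ is invariant under the original lattice, and may be
expanded in its eigenfunctions $\psi_j$. The same lemma gives
$\|\Dl^lu_n\|_{L^1}\ll_l(|n|+\rho)^{2l}$ for all $l\ge0$. By elliptic
regularity, $\sum\hat f(n)u_n$ therefore converges in $C^\infty$. The
eigenfunction expansion of this function, evaluated at $z_0$, is the required
formula with
\begin{equation}\label{sharp}
f^\sharp(\lm)=\sum_n\hat f(n)p_n(\lm).
\end{equation}

It remains to identify this transform. Summing the recurrence gives
\begin{equation}\label{p}
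c_n(p_n-p_{n+1})=\lm\bigl(\tfrac12p_0+p_1+\dots+p_n\bigr)\qquad(n\ge0).
\end{equation}
Thus $|p_{n+1}|\le(1+|\lm|/n)\max_{0\le m\le n}|p_m|$ for $n\ge1$. So
$p_n(\lm)$ grows at most polynomially in $n$, locally uniformly in $\lm$, and
\eqref{sharp} is entire.

Let $\lm>0$, $w=\sin\frac\theta2$ and $W=wk_\lm$. The hypergeometric equation
and the formula $c_n=(n+\frac12)^2-\frac14\tau^2$ give, respectively,
\[
w^2(4\partial_\theta^2+\tau^2)W=-\lm W,\qquad
De^{in\theta}=w\,(4\partial_\theta^2+\tau^2)(we^{in\theta}).
\]
The exponents of the first equation at $0$ and $2\pi$ are $\sigma$ and
$1-\sigma$, and both have positive real part. So $k_\lm$ is integrable, and
$W$ and $wW'$ tend to zero at the endpoints. Two integrations by parts now
show that the even sequence $\gamma_n=\int_0^{2\pi}k_\lm e^{in\theta}d\theta$
solves $D\gamma=-\lm\gamma$. Hence $\gamma_n=\gamma_0p_n(\lm)$, and
$\gamma_0\ne0$ since $k_\lm\ne0$. Thus \eqref{sharp} is the transform in the
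theorem. \qed

\begin{remark}\label{complex}
The kernel in \cite{R2} is even, like $k_\lm$, so the formula there
presupposes $|b_n|=|b_{-n}|$. For a general complex $\phi$, the argument
above applies to $\frac12(u_n+u_{-n})$ and proves the formula for even $f$,
with $|\phi|^2$ in place of $\phi^2$. For odd $f$ one uses
$u_n-u_{-n}=p_n^-(\Dl)(u_1-u_{-1})$ in the same way, where $p^-$ is the odd
solution of $Dp=-\lm p$ with $p_1^-=1$.
\end{remark}

\subsection{Short sums and the heat flow}
We turn to Theorem \ref{bound}. The coefficients in \eqref{expansion} are
linear in $\phi$, so it suffices to treat its real and imaginary parts. From
now on $\phi$ and the $\psi_j$ are real.

\begin{lemma}\label{smoothing}
Let $N\ge0$ and $H\ge1$ be integers, and let
$A\ge16+9\bigl((N+H)^2+\mu\bigr)/H^2$. Then, at every point of $Y$,
\[
\sum_{|n-N|\le H/2}u_n\le5\sum_{|n-N|<H}e^{-\Dl/A}u_n .
\]
\end{lemma}

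\begin{proof}
Let $g_n=1-(n-N)^2/H^2$ and $h_n=\max(g_n,0)^2$. We claim that $Dh\ge-Ah$.
This is clear where $h_n=0$. Elsewhere $h=g^2$ at $n$ and $n\pm1$. Put
$a=(n^2+\mu)/H^2$. Then $c_n+c_{n-1}=2aH^2$, and
\[
(Dg)_n=-2a-\frac{4n(n-N)}{H^2}\ge-2a-4\sqrt a,\qquad
|g_{n\pm1}-g_n|\ge\frac{|n-N|}{H^2}.
\]
The claim follows from
\begin{align*}
(Dh)_n&=2g_n(Dg)_n+c_n(g_{n+1}-g_n)^2+c_{n-1}(g_{n-1}-g_n)^2\\
&\ge-4ag_n-8\sqrt a\,g_n+2a(1-g_n)\\
&=a(1-3g_n)^2+(\sqrt a-4g_n)^2-(9a+16)g_n^2\ \ge\ -Ah_n .
\end{align*}
Since $u_n\ge0$, the function $F=\sum h_nu_n$ satisfies
$\Dl F=-\sum(Dh)_nu_n\le AF$. The heat flow preserves positivity, so
$e^{t(A-\Dl)}F$ is non-decreasing in $t$. Taking $t=1/A$ gives
$F\le e\cdot e^{-\Dl/A}F$. Finally, $h_n\le1$ for all $n$, $h_n\ge9/16$ for
$|n-N|\le H/2$, and $16e/9<5$.
\end{proof}

For $n\ge0$, take $N=0$, $H=\lceil2n+\rho\rceil$ and $A=34$. By \eqref{heat}
we have $e^{-\Dl/34}u_m\ll\int u_m=1$ for every $m$. This gives the bound over
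long intervals,
\begin{equation}\label{long}
\sup_YS_n\ll n+\rho .
\end{equation}

\subsection{The mean value identity}
By \eqref{S}, Green's formula $\int|\nabla S_m|^2=\int S_m\Dl S_m$ says that
\begin{equation}\label{green}
\int u_mu_{m+1}=\int S_m(u_m-u_{m+1}).
\end{equation}
Let $I_m=\int(2S_m-u_m)u_m$. Then $I_0=0$. Since $S_{m+1}=S_m+u_{m+1}$, we get
\[
I_{m+1}-I_m=\int\bigl(u_{m+1}^2+u_m^2-2S_m(u_m-u_{m+1})\bigr)
=\|u_{m+1}-u_m\|^2 .
\]
Summing over $m$ proves \eqref{key}. For $n\ge1$ we have
$u_n\le2S_n-u_n\le2S_n$, so \eqref{long} and $\int u_n=1$ give
\begin{equation}\label{mean}
\|u_n\|^2\le I_n=\sum_{m=0}^{n-1}\|u_{m+1}-u_m\|^2\ll n+\rho .
\end{equation}

\subsection{Bounds for the coefficients. Proof of Theorem \ref{bound}}
\label{pf-bound}
We need the following fact about real sequences, proved in Appendix
\ref{energy}.

\begin{lemma}\label{recurrence}
Let $\lm\ge1$ and $Q=\sqrt{\lm+\mu}$. Let $(s_n)_{n\ge0}$ be a real sequence
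whose differences $q_n=s_n-s_{n-1}$ satisfy
\begin{equation}\label{rec}
c_n(q_n-q_{n+1})=\lm s_n\qquad(n\ge1).
\end{equation}
Then for $n\ge4Q$, with an absolute implied constant,
\[
nq_n^2\ll(1+\mu/\lm)^2\sum_{1\le m\le4Q}(q_{m+1}-q_m)^2 .
\]
\end{lemma}

\begin{proposition}\label{flat}
If $M\ge\rho$ and $n\ge M^2$, then, at every point of $Y$,
\[
e^{-\Dl/M^2}u_n\ll1+(M+\mu)\sqrt{M/n}.
\]
\end{proposition}

\begin{proof}
Put $q_n(j)=\langle u_n,\psi_j\rangle$ and $\eta_j=e^{-\lm_j/M^2}$. We must
bound $\sum_j\eta_jq_n(j)\psi_j(z)$. Since $u_n$ is a probability density, the
terms with $\lm_j<1$ contribute at most
$\sup_w\sum_{\lm_j<1}|\psi_j(w)\psi_j(z)|\ll1$, by \eqref{heat}. By the
Cauchy--Schwarz inequality it now suffices to prove that
\begin{equation}\label{two}
\sum_{\lm_j\ge1}\eta_j\Bigl(1+\frac\mu{\lm_j}\Bigr)^{2}\psi_j(z)^2\ll M^2+\mu^2,
\qquad
\sum_{\lm_j\ge1}\eta_j\Bigl(1+\frac\mu{\lm_j}\Bigr)^{-2}q_n(j)^2\ll\frac Mn .
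\end{equation}
The first bound follows from \eqref{heat}, because
$\lm^{-2}\ll\int_0^1te^{-t\lm}dt$ for $\lm\ge1$.

For the second, put $Q_j=\sqrt{\lm_j+\mu}$. Since $\mu\le M^2$,
\[
\eta_j\le e^{1-(m/4M)^2}\qquad\text{for }0\le m\le4Q_j .
\]
By \eqref{mean} and $n\ge M^2$, the terms with $4Q_j>n$ therefore contribute
\[
\ll e^{-(n/4M)^2}\|u_n\|^2\ll(M/n)^3\,n\le M/n .
\]
To the other terms we apply Lemma \ref{recurrence} with
$s_n=\langle S_n,\psi_j\rangle$, which satisfies \eqref{rec} by \eqref{S}. By
Bessel's inequality they contribute
\[
\ll\frac1n\sum_{\lm_j\ge1}\eta_j\sum_{1\le m\le4Q_j}
\bigl(q_{m+1}(j)-q_m(j)\bigr)^2
\ll\frac1n\sum_{m\ge1}e^{-(m/4M)^2}\|u_{m+1}-u_m\|^2 .
\]
By \eqref{mean}, the block $lM\le m<(l+1)M$ of the last sum is
$O((l+1)Me^{-l^2/16})$. Summing over $l\ge0$ gives \eqref{two}.
\end{proof}

We can now prove the theorem. If $T<(100\rho)^3$, then by \eqref{long} the sum
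in question is at most
\[
2S_{\lfloor2T\rfloor}(z_0)\ll T+\rho\ll\rho T^{2/3}.
\]
Otherwise let $N=\lfloor T\rfloor$, $H=\lceil4T^{2/3}\rceil$ and
$M=2T^{1/3}\ge\rho$. Then $H\le T/20$ and $(N+H)^2+\mu\le2T^2$, so Lemma
\ref{smoothing} applies with $A=M^2$. The range $|n-T|\le T^{2/3}$ lies inside
$|n-N|\le H/2$. Every $n$ with $|n-N|<H$ satisfies $n\ge T/2\ge M^2$. Hence
Proposition \ref{flat} gives
\[
\sum_{|n-T|\le T^{2/3}}u_n(z_0)\ll H\bigl(1+(M+\mu)T^{-1/3}\bigr)
\ll T^{2/3}+\mu T^{1/3}\ll\rho T^{2/3},
\]
where the last step uses $\mu\le\rho^2\le\rho T^{1/3}$. \qed

\appendix

\section{The energy estimate. Proof of Lemma \ref{recurrence}}\label{energy}

The recurrence is a discrete version of $x^2s''=-\lm s$, for which
$xs'^2-s's+\lm s^2/x$ is constant. This suggests the definition
\[
E_n=(n+\tfrac12)q_n^2-(1+\lm\beta_n)q_ns_n+\lm\beta_ns_n^2,\qquad
\beta_n=\frac n{n^2+\mu}.
\]
We consider only $n\ge2Q$. Then $\lm+\mu\le n^2/4$, $c_n\asymp n^2$ and
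$\frac45\le n\beta_n\le1$. Since
\[
\frac{1+\lm\beta_n}{\sqrt{n\lm\beta_n}}\le\sqrt{\frac54}+\frac12<2,
\]
the form $E_n$ is positive definite, and
\begin{equation}\label{positive}
E_n\asymp nq_n^2+\lm s_n^2/n .
\end{equation}

Substituting $s_{n+1}=s_n+q_{n+1}$ gives
\[
E_{n+1}=(n+\tfrac12)q_{n+1}^2-(1-\lm\beta_{n+1})q_{n+1}s_n+\lm\beta_{n+1}s_n^2 .
\]
Substituting $q_{n+1}=q_n-\lm s_n/c_n$ then gives
\[
E_{n+1}-E_n=\lm x_nq_ns_n+\lm y_ns_n^2
+\frac{\lm^2}{2c_n}(\beta_n-\beta_{n+1}-x_n)s_n^2,
\]
where, using $(n^2+\mu)((n+1)^2+\mu)=c_n^2+\mu$,
\begin{align*}
x_n&=\beta_n+\beta_{n+1}-\frac{2n+1}{c_n}
=-\frac{(2n+1)\mu}{c_n(c_n^2+\mu)}=O(n^{-3}),\\
y_n&=\frac1{c_n}-\beta_n+\beta_{n+1}
=\frac{(2c_n+1)\mu}{c_n(c_n^2+\mu)}=O(\mu n^{-4}).
\end{align*}
In particular $\beta_n-\beta_{n+1}=O(n^{-2})$. By \eqref{positive} we have
$|q_ns_n|\ll E_n$ and $\lm s_n^2\ll nE_n$. Therefore
\[
E_{n+1}\le\bigl(1+O(Q^2n^{-3})\bigr)E_n .
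\]
Since $\sum_{n\ge2Q}Q^2n^{-3}\ll1$, we conclude that $E_n\ll E_m$ whenever
$n\ge m\ge2Q$.

Now let $2Q\le m\le4Q\le n$. By \eqref{positive}, and by \eqref{rec} with
$c_{m-1},c_m\ll Q^2$,
\[
nq_n^2\ll E_m\ll Q(s_m^2+s_{m-1}^2)
\ll Q\,\frac{Q^4}{\lm^2}\bigl((q_{m+1}-q_m)^2+(q_m-q_{m-1})^2\bigr).
\]
There are at least $Q$ such integers $m$, and $Q^2/\lm=1+\mu/\lm$. Averaging
over $m$ proves the lemma. \qed

\section{Non-uniform lattices}\label{cusps}

\begin{proposition}
Let $\phi$ be a Maass cusp form for a non-uniform lattice. Then
$\sum_{|n-T|\le T^{2/3}}|b_n(z_0)|^2\ll_{\phi,z_0}T^{2/3}$ for all $T\ge1$.
\end{proposition}

\begin{proof}
Constants may now depend on $\phi$ and $z_0$. As before, we may take $\phi$
real of norm one and $\G\subset G$ torsion-free. Each $\phi_n$ decays
exponentially in the cusps. So Lemmas \ref{identities} and \ref{smoothing},
the identity \eqref{key} and the relation $u_n=p_n(\Dl)u_0$ keep their
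proofs. We have to recover \eqref{mean} and Proposition \ref{flat}.

Let $0\le\lm\le68$, $q_n=p_n(\lm)$ and $s_n=\frac12q_0+q_1+\dots+q_n$. For
$n\ge4$ the numbers $\omega_n=\lm/(4c_n-\lm)$ are non-negative and
non-increasing, and \eqref{p} gives
\[
q_{n+1}^2+\omega_n(s_{n+1}+s_n)^2=q_n^2+\omega_n(s_n+s_{n-1})^2 .
\]
So the right side is non-increasing in $n$, and $p_n(\lm)\ll1$ uniformly on
$[0,68]$. If $\Pi$ is the spectral projection of $\Dl$ for this interval, it
follows that $\|\Pi u_n\|\ll1$.

For $n\ge1$, take $F\ge0$ as in the proof of Lemma \ref{smoothing}, with $N=0$
and $H=\lceil2n+\rho\rceil$. Then
\[
68\|F-\Pi F\|^2\le\langle\Dl F,F\rangle\le34\|F\|^2,
\]
whence $\|S_n\|\ll\|F\|\ll\|\Pi F\|\ll n$. By \eqref{key}, the sequence
$I_n=\|S_n\|^2-\|S_{n-1}\|^2$ is non-decreasing. Thus
$nI_n\le\|S_{2n}\|^2\ll n^2$, which is \eqref{mean}.

Let $M\ge\rho$ and $n\ge M^2$. In the proof of the second bound in
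\eqref{two}, replace $q_n(j)$ by $p_n(\lm)$ and the sum over $j$ by the
integral against the spectral measure of $u_0$. This shows that
$v_1=e^{-\Dl/(2M^2)}(1-\Pi)u_n$ has norm $O(\sqrt{M/n})$. Also
$v_2=e^{(1-M^{-2})\Dl}\Pi u_n$ has norm $O(1)$.

The heat kernel at $(z_0,z_0)$ is still $O(1/t)$ for bounded $t$. Hence
$|e^{-t\Dl}v(z_0)|\ll t^{-1/2}\|v\|$ for $0<t\le1$, and
\[
e^{-\Dl/M^2}u_n(z_0)=e^{-\Dl/(2M^2)}v_1(z_0)+e^{-\Dl}v_2(z_0)
\ll1+M\sqrt{M/n}.
\]
For $T\ge(100\rho)^3$ we conclude as in Section \ref{pf-bound}. Smaller $T$
only affect the constant.
\end{proof}

\end{document}
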